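\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\lVert #1 \rVert_{#2}}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{Optimal error estimates and critical mesh grading for the approximation of stable solutions to a stationary mean field game system}
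\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite element approximations of stable solutions to a stationary mean field game system with quadratic Hamiltonian, without monotonicity of the coupling. In every dimension $d$, we prove existence and local uniqueness of discrete solutions, with error estimates of optimal order, on all shape-regular meshes whose largest and smallest element diameters satisfy $h^{d+2}\leq C\hmin^{d-2}$. This is no restriction if $d\leq 2$, and it means $\hmin\geq ch^5$ if $d=3$. On quasi-uniform meshes the method is also quasi-optimal in $W^{1,\infty}$. We then show that the exponent is sharp for piecewise affine elements: for $d\geq3$ and every $\beta>\frac{d+2}{d-2}$, there are shape-regular meshes with $\hmin\geq ch^\beta$ on which no equilibrium with nonconstant value function is a limit of discrete solutions, even in $L^1$.
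\end{abstract}

\section{Introduction}

Mean field games (MFG) describe Nash equilibria of differential games with a continuum of identical agents. The theory goes back to Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}. Most error estimates for MFG systems rest on the Lasry-Lions monotonicity condition. Without it several equilibria may coexist, and a natural class to approximate is that of the \emph{stable solutions} of Briani-Cardaliaguet \cite{BC}, at which the linearized system has a trivial kernel.

We consider the system
\begin{equation}\label{eq:mfg}
\begin{cases}
-\Delta u+\frac12|Du|^2+\lambda u=f(m) & \text{in }\TT^d,\\
-\Delta m-\diver(mDu)+\lambda m=\lambda m_0 & \text{in }\TT^d,
\end{cases}
\end{equation}
from \cite[Chapter 7]{BFY}, and its Galerkin discretization by continuous piecewise polynomials of degree $k$. Berry, Ley and Silva \cite[Theorem 5.4]{BLS} proved, by means of the Brezzi-Rappaz-Raviart theorem \cite{BRR}, that every stable solution is approximated by a locally unique discrete solution when $d\leq3$, $k=1$ and the meshes are quasi-uniform. Their error is measured in $W^{1,p}\times L^q$, where $3<p,q<6$ and $1/p+1/q=1/2$. Its order is $(p-3)/p<1/2$ if $d=3$, and at most $(p-2)/p<2/3$ if $d\leq2$.

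In \cite{BLS2}, the same authors improved this rate and obtained quasi-optimal estimates for Hamiltonians of class $C^{1,1}$, under a generalized stability condition. Berry \cite{Berry} treated time-dependent systems. For monotone couplings and globally Lipschitz Hamiltonians, Osborne and Smears \cite{OS1,OS2,OS3} established convergence, near quasi-optimality and convergence rates for stabilized schemes that satisfy a discrete maximum principle.

By analogy with linear problems, one would like stable solutions to be approximated at optimal order in every dimension and on every shape-regular family of meshes. The obstacle is that $|Du|^2$ is merely integrable when $u\in H^1$. Truncating the Hamiltonian changes the scheme, unless the discrete gradients are known to be bounded. Pointwise estimates for finite elements are classically proved on quasi-uniform \cite{RS}, mildly graded \cite{DLSW} or nonobtuse \cite{DSS} meshes.

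\medskip
Our main contribution is to show that the desired statement is true if $d\leq2$ and false if $d\geq3$, and to identify the critical grading in the second case. Let $h$ and $\hmin$ be the largest and smallest element diameters of a shape-regular mesh, and consider the condition
\begin{equation}\label{eq:grading}
h^{d+2}\leq C\,\hmin^{d-2},
\end{equation}
which always holds if $d\leq2$.

Our first result (Theorem \ref{thm:main} below) states that, under \eqref{eq:grading}, every stable solution $U=(u,m)$ is approximated by a discrete solution $U_h$ such that
\[
\norm{U-U_h}{H^1}\leq C\inf_{\Phi\in X_h}\norm{U-\Phi}{H^1},\qquad \norm{U-U_h}{L^2}\leq Ch\norm{U-U_h}{H^1},
\]
where $X_h$ is the finite element space. The dimension and the degree are arbitrary, and $U_h$ is unique in an $L^\infty\times L^1$ neighborhood of $U$ that does not depend on $h$. On quasi-uniform meshes we also obtain quasi-optimality in $W^{1,\infty}$. In the setting of \cite{BLS}, this gives
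\[
\norm{U-U_h}{W^{1,\infty}}\leq Ch,\qquad \norm{U-U_h}{L^q}\leq C_qh^2\quad\text{for every }q<\infty.
\]

Our second result (Theorem \ref{thm:sharp} below) shows that the exponent in \eqref{eq:grading} cannot be improved when $k=1$. If $d\geq3$ and $\beta>\frac{d+2}{d-2}$, there is a shape-regular family with $\hmin\geq ch^\beta$ on which, for small $h$, the discrete system has \emph{no solution} in a fixed $L^1\times L^1$ neighborhood of $(u,m)$, unless $u$ is constant. The same meshes serve for all data, including smooth data with a monotone coupling. To our knowledge, neither the estimates in this generality nor a necessary restriction on the grading of the mesh were known for \eqref{eq:mfg}.

\medskip
For the first result we replace the Brezzi-Rappaz-Raviart theorem by a fixed point argument of Douglas-Dupont type \cite{DD} in a Morrey space, and we estimate the error ball by ball. On balls larger than $h$ we adapt the iteration that gives large-scale Lipschitz bounds in homogenization \cite{AL,AS}. Campanato methods were applied to finite elements on quasi-uniform meshes by Dolzmann \cite{Dol}; see also \cite{DRS}. On smaller balls we use Widman's hole filling technique \cite{Wid}, which provides the gain needed at the critical exponent.

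For the second result we construct nonnegative discrete test functions that are almost orthogonal, in energy, to the whole finite element space. They remove the Laplacian from the Hamilton-Jacobi equation, and the convexity of the Hamiltonian then leads to a contradiction. The construction uses the fact that nearly flat simplices impose linear constraints, which is familiar from the study of degenerating meshes \cite{BA,Osw}. Here, however, the flatness stays fixed as $h\to0$.

\medskip
Section \ref{sec:mfg} recalls stable solutions and describes the discretization. In Section \ref{sec:reform} we rewrite the discrete system as a fixed point problem and prove a uniform isomorphism property. Section \ref{sec:local} contains the local estimates. The two main theorems are proved in Section \ref{sec:appl}, and the meshes needed for the second one are constructed in Appendix \ref{sec:mesh}.

\paragraph{Notations} Functions on $\TT^d$ are identified with $\mathbb Z^d$-periodic functions on $\RR^d$. Integrals and norms are taken over $\TT^d$ unless stated otherwise, and we use the same symbols for norms of scalar and vector valued functions. We write $B_r=B_r(x)$ for the open ball of center $x$ and radius $r\leq1/4$. Pairs of functions are denoted by $E=(v,\rho)$ and $\Phi=(\phi,\psi)$. The constants $c,C>0$ may change from line to line and never depend on $h$.

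\section{The mean field game system and its discretization}\label{sec:mfg}

Throughout the paper $\lambda>0$, $m_0\in C^{0,\alpha}(\TT^d)$ is a probability density with $\alpha\in(0,1)$, and $f\in C^1_b(\RR)\cap C^{1,1}_{\rm loc}(\RR)$. Thus $f$ and $f'$ are bounded and $f'$ is locally Lipschitz continuous. Classical solutions to \eqref{eq:mfg} are understood to belong to $C^{2,\alpha}(\TT^d)^2$.

\subsection{Stable solutions}

\begin{defi}[Stable solutions, \cite{BC,BLS}]
A classical solution $(u,m)$ to \eqref{eq:mfg} is stable if the system
\begin{equation}\label{eq:lin}
\begin{cases}
-\Delta v+Du\cdot Dv+\lambda v=f'(m)\rho & \text{in }\TT^d,\\
-\Delta\rho-\diver(\rho Du)+\lambda\rho=\diver(mDv) & \text{in }\TT^d
\end{cases}
\end{equation}
has no classical solution other than $(0,0)$.
\end{defi}

We will use the following facts, which are Theorems 2.1 and 2.9 and Lemmas 2.2 and 2.7 in \cite{BLS}.

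\begin{prop}\label{prop:known}
System \eqref{eq:mfg} has a classical solution. If $f'\geq0$, or if $\lambda$ is large enough, this solution is unique and stable. For every classical solution $(u,m)$ we have $m>0$, and every weak solution to \eqref{eq:lin} in $H^1(\TT^d)^2$ is classical.
\end{prop}

\subsection{Finite element spaces}

Let $(\cT_h)$ be a family of periodic conforming simplicial triangulations of $\RR^d$. We write $h_K$ for the diameter of an element $K$, and set $h=\max h_K$ and $\hmin=\min h_K$. The family is always \emph{shape-regular}: every element $K$ contains a ball of radius $ch_K$. It is \emph{quasi-uniform} if, in addition, $\hmin\geq ch$. We fix $k\geq1$, denote by $V_h$ the space of periodic continuous functions that are polynomials of degree at most $k$ on each element, and set $X_h=V_h\times V_h$.

Besides inverse inequalities on single elements, we use the following standard facts \cite{BS,SZ}. The Lagrange interpolation operator $I_h$ is stable in $L^\infty(K)$ and for the seminorm of $W^{1,\infty}(K)$, and $\norm{w-I_hw}{W^{1,\infty}}\leq Ch^\ell\norm{w}{W^{\ell+1,\infty}}$ for $1\leq\ell\leq k$. The Scott-Zhang operator $\Pi_h$ (we take $\Pi_h=I_h$ if $d=1$) enlarges supports by at most $2h$ and satisfies
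\begin{equation}\label{eq:SZ}
\norm{w-\Pi_hw}{W^{1,p}}\leq Ch\norm{D^2w}{L^p}\quad\text{for }1<p<\infty.
\end{equation}
If $d\geq2$, elements that touch have comparable diameters. The piecewise affine function whose value at a vertex is the largest diameter of an adjacent element is then uniformly Lipschitz continuous, and comparable to $h_K$ on $K$. Hence there is $\Lambda\geq1$ such that
\begin{equation}\label{eq:Lambda}
x\in K\ \text{ and }\ r\geq h_K\quad\Longrightarrow\quad h_{K'}\leq\Lambda r\ \text{ for every element $K'$ meeting }\overline{B_r(x)}.
\end{equation}

For Lipschitz continuous pairs we set
\[
\cN((u,m),\Phi)=\int Du\cdot D\phi+\Big(\frac12|Du|^2+\lambda u-f(m)\Big)\phi+(Dm+mDu)\cdot D\psi+\lambda(m-m_0)\psi\ dx.
\]
The discrete system consists in finding $U_h=(u_h,m_h)\in X_h$ such that
\begin{equation}\label{eq:discrete}
\cN(U_h,\Phi)=0\quad\text{for every }\Phi\in X_h.
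\end{equation}
For $k=1$ this is the scheme studied in \cite{BLS}.

\section{Reformulation of the discrete system}\label{sec:reform}

We fix a stable solution $U=(u,m)$. The weak form of \eqref{eq:lin} is $\cB(E,\cdot)=0$, where
\[
\cB(E,\Phi)=\int Dv\cdot D\phi+\big(Du\cdot Dv+\lambda v-f'(m)\rho\big)\phi+(D\rho+\rho Du+mDv)\cdot D\psi+\lambda\rho\psi\ dx.
\]
Given another pair $\tilde E=(\tilde v,\tilde\rho)$, we define
\[
\cR[\tilde E](E,\Phi)=\int\Big(\frac12D\tilde v\cdot Dv-\tilde c\rho\Big)\phi+\tilde\rho\,Dv\cdot D\psi\ dx,\qquad \tilde c=\int_0^1\big(f'(m+t\tilde\rho)-f'(m)\big)\,dt.
\]
Notice that $|\tilde c|\leq C\min\{1,|\tilde\rho|\}$ and that
\begin{equation}\label{eq:expansion}
\cN(U+E,\Phi)=\cB(E,\Phi)+\cR[E](E,\Phi).
\end{equation}

We begin with an energy space version of the isomorphism property \cite[Theorem 3.2]{BLS}. Its discrete part follows from the compactness argument of Schatz \cite{Sch}.

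\begin{thm}[Uniform isomorphism property]\label{thm:isom}
Let $U$ be a stable solution to \eqref{eq:mfg}.
\begin{enumerate}
\item For $h$ small enough,
\begin{equation}\label{eq:infsup}
\norm{E}{H^1}\leq C\sup_{\Phi\in X_h\setminus\{0\}}\frac{\cB(E,\Phi)}{\norm{\Phi}{H^1}}\quad\text{for every }E\in X_h.
\end{equation}
\item For $1<p\leq2$ and $G\in L^p(\TT^d)^2$, there is $\Phi$ with $\norm{\Phi}{W^{2,p}}\leq C_p\norm{G}{L^p}$ such that $\cB(E,\Phi)=\int E\cdot G\,dx$ for every Lipschitz continuous $E$.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) fails, there are $h_n\to0$ and $E_n=(v_n,\rho_n)\in X_{h_n}$ such that $\norm{E_n}{H^1}=1$ and the supremum in \eqref{eq:infsup} tends to zero. Testing with interpolants of smooth functions, we see that every weak limit point of $(E_n)$ solves \eqref{eq:lin}, and hence vanishes by Proposition \ref{prop:known}. Thus $E_n\to0$ in $L^2$. The test function $(v_n,0)$ now gives $Dv_n\to0$ in $L^2$, and then $(0,\rho_n)$ gives $D\rho_n\to0$ in $L^2$. This is a contradiction.

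The operator from $H^1(\TT^d)^2$ to its dual defined by $\cB$ is a compact perturbation of the triangular isomorphism $E\mapsto((\lambda-\Delta)v,(\lambda-\Delta)\rho-\diver(mDv))$. It is injective, hence invertible. Its formal adjoint is the sum of
\[
L_0\Phi=\big((\lambda-\Delta)\phi-m\Delta\psi,\ (\lambda-\Delta)\psi\big)
\]
and of a first order operator with bounded coefficients. Since $L_0$ is an isomorphism from $W^{2,p}$ onto $L^p$ for every $p\in(1,\infty)$, the adjoint is Fredholm of index zero between these spaces. Finitely many applications of Sobolev's inequality and of $L_0^{-1}$ show that an element $\Phi$ of its kernel belongs to $H^2$. Then $\cB(\cdot,\Phi)=0$ on $H^1(\TT^d)^2$, so that $\Phi=0$. This proves (ii).
\end{proof}

To control $\cR$, we fix $\sigma\in(0,1/2]$, to be chosen later, and use the Morrey norm
\[
\norm{w}{Y}=\sup_{x\in\TT^d,\ 0<r\leq1/4}r^{1-\sigma-d/2}\norm{w}{H^1(B_r(x))}\leq C\norm{w}{W^{1,\infty}}.
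\]
The next lemma is classical.

\begin{lem}\label{lem:morrey}
We have $\norm{w}{C^{0,\sigma}}\leq C\norm{w}{Y}$. Moreover,
\begin{align}
\norm{\phi Dw}{L^2}&\leq Cr^\sigma\norm{w}{Y}\norm{D\phi}{L^2}&&\text{for }\phi\in H^1_0(B_r),\label{eq:mult_loc}\\
\norm{\phi Dw}{L^2}&\leq C\norm{w}{Y}\norm{\phi}{H^1}&&\text{for }\phi\in H^1(\TT^d).\label{eq:mult}
\end{align}
\end{lem}

\begin{proof}
The first assertion is Morrey's theorem \cite[Theorem 7.19]{GT}. For $\phi\in H^1_0(B_r)$ and a.e.\ $y\in B_r$, the bound $|\phi(y)|\leq C\int_{B_r}|y-z|^{1-d}|D\phi(z)|\,dz$ and the Cauchy-Schwarz inequality give
\[
\phi(y)^2\leq Cr^\sigma\int_{B_r}|y-z|^{2-d-\sigma}|D\phi(z)|^2\,dz.
\]
Summing over dyadic annuli centered at $z\in B_r$, we find $\int_{B_r}|y-z|^{2-d-\sigma}|Dw(y)|^2\,dy\leq Cr^\sigma\norm{w}{Y}^2$. Fubini's theorem yields \eqref{eq:mult_loc}, and a partition of unity yields \eqref{eq:mult}.
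\end{proof}

In particular,
\begin{equation}\label{eq:Rbound}
|\cR[\tilde E](E,\Phi)|\leq C\norm{\tilde E}{Y}\norm{E}{H^1}\norm{\Phi}{H^1}.
\end{equation}
We can now define the mapping whose fixed points solve \eqref{eq:discrete}.

\begin{prop}\label{prop:frozen}
There are $\eps_1\in(0,1]$ and $M>0$ such that the following holds for $h$ small enough. For every $\tilde E$ with $\norm{\tilde E}{Y}\leq\eps_1$, there is a unique $Z=\Gamma_h(\tilde E)\in X_h$ such that $E=Z-U$ satisfies
\begin{equation}\label{eq:frozen}
\cB(E,\Phi)+\cR[\tilde E](E,\Phi)=0\quad\text{for every }\Phi\in X_h.
\end{equation}
The mapping $\Gamma_h$ is continuous for the norm of $Y$, and
\begin{equation}\label{eq:cea}
\norm{E}{H^1}\leq C\inf_{\Phi\in X_h}\norm{U-\Phi}{H^1}.
\end{equation}
Furthermore, for every ball $B_r$,
\begin{equation}\label{eq:AH}
\Big|\int DE\cdot D\Phi\,dx\Big|\leq Mr^\sigma\norm{E}{H^1(B_r)}\norm{D\Phi}{L^2}\quad\text{for every }\Phi\in X_h\cap H^1_0(B_r)^2.
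\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:Rbound}, for $\eps_1$ small the form $\cB+\cR[\tilde E]$ is uniformly bounded and satisfies \eqref{eq:infsup} with twice the constant. This gives existence and uniqueness. Continuity holds because the matrix and the right-hand side of the linear system depend continuously on $\tilde E$. Applying the inf-sup inequality to $Z-\Phi$ gives \eqref{eq:cea}.

Let $\phi\in V_h\cap H^1_0(B_r(x))$. Testing \eqref{eq:frozen} with $(\phi,0)$, and using \eqref{eq:mult_loc} and Poincar\'e's inequality, we get
\[
\Big|\int Dv\cdot D\phi\,dx\Big|\leq C\norm{E}{H^1(B_r)}\big(\norm{\phi}{L^2}+\norm{\phi D\tilde v}{L^2}\big)\leq Cr^\sigma\norm{E}{H^1(B_r)}\norm{D\phi}{L^2}.
\]
Set $\tilde m=m+\tilde\rho$, which is bounded in $C^{0,\sigma}$. Testing with $(0,\phi)$ gives
\[
\int D\rho\cdot D\phi=-\tilde m(x)\int Dv\cdot D\phi-\int(\tilde m-\tilde m(x))Dv\cdot D\phi+\int\big(\diver(\rho Du)-\lambda\rho\big)\phi.
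\]
The first term on the right has just been estimated. The second obeys the same bound because $|\tilde m-\tilde m(x)|\leq Cr^\sigma$ on $B_r(x)$, and so does the third because $u\in C^2$.
\end{proof}

\section{Local estimates on the error}\label{sec:local}

In this section we draw the consequences of \eqref{eq:AH}. The MFG system plays no further role here.

\begin{prop}[Local estimates]\label{prop:local}
There is an exponent $\nu$, depending only on $d$, $k$ and the shape-regularity constant, with $\nu=0$ if $d=1$ and $0<\nu\leq1/2$ if $d\geq2$, that has the following property. Given $\sigma\in(0,1/2]$ and $M>0$, there are $h_0,C>0$ such that, if $h\leq h_0$, $U\in W^{1,\infty}(\TT^d)^2$, $Z\in X_h$, and $E=Z-U$ satisfies \eqref{eq:AH} for every ball, then
\begin{equation}\label{eq:local}
\norm{E}{H^1(B_r(x))}\leq C\eta\,r^{d/2}\Big(1+\frac{h}{\max\{r,\hmin\}}\Big)^{d/2-\nu}
\end{equation}
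for all $x\in\TT^d$ and $0<r\leq1/4$, where $\eta=\norm{E}{H^1}+\inf_{\Phi\in X_h}\norm{U-\Phi}{W^{1,\infty}}$.
\end{prop}

Subtracting a best approximation from both $U$ and $Z$, and dividing by $\eta$, we may assume throughout this section that $\norm{U}{W^{1,\infty}}\leq1$ and $\norm{E}{H^1}\leq1$, and prove \eqref{eq:local} with $\eta=1$. We set
\[
g(R)=\norm{DU}{L^2(B_R)}+MR^\sigma\norm{E}{H^1(B_R)},
\]
so that $|\int DZ\cdot D\Phi\,dx|\leq g(R)\norm{D\Phi}{L^2}$ for $\Phi\in X_h\cap H^1_0(B_R)^2$.

\begin{lem}\label{lem:hole}
Let $r<R\leq1/4$, $t>0$ and $A=B_R\setminus B_r$. Assume that there is a Lipschitz function $\chi$, with $0\leq\chi\leq1$ and $|D\chi|\leq1/t$, that equals $1$ on all elements meeting $B_r$ and $0$ on all elements not contained in $B_R$. Then, for every $\zeta\in\RR^2$,
\begin{equation}\label{eq:hole}
\norm{DZ}{L^2(B_r)}^2\leq C_0\big(\norm{DZ}{L^2(A)}^2+t^{-2}\norm{Z-\zeta}{L^2(A)}^2+g(R)^2\big),
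\end{equation}
where $C_0$ depends only on $d$, $k$ and the shape-regularity constant.
\end{lem}

\begin{proof}
Take $\Phi=I_h(\chi(Z-\zeta))$. It equals $Z-\zeta$ on the elements meeting $B_r$ and vanishes on those not contained in $B_R$. All other elements lie in $A$. The stability of $I_h$ and the inverse inequality on these elements give
\[
\norm{D\Phi}{L^2(A)}\leq C\big(\norm{DZ}{L^2(A)}+t^{-1}\norm{Z-\zeta}{L^2(A)}\big).
\]
On the other hand,
\[
\norm{DZ}{L^2(B_r)}^2\leq\norm{DZ}{L^2(A)}\norm{D\Phi}{L^2(A)}+g(R)\big(\norm{DZ}{L^2(B_r)}+\norm{D\Phi}{L^2(A)}\big).
\]
We conclude by Young's inequality.
\end{proof}

\subsection{Balls larger than the mesh size}

\begin{lem}\label{lem:large}
For $h$ small enough and $h\leq r\leq1/4$, we have $\norm{E}{H^1(B_r(x))}\leq Cr^{d/2}$.
\end{lem}

\begin{proof}
Write $|w|_r^2=|B_r|^{-1}\int_{B_r}|w|^2$ and $e(r)=|E|_r+|DE|_r$. Let $y\mapsto a_r+p_r(y-x)$ be the best affine approximation of $E$ in $L^2(B_r)$, so that $a_r$ is the mean of $E$ on $B_r$. Set
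\[
\xi(r)=r^{-1}|E-a_r-p_r(\cdot-x)|_r.
\]
By Poincar\'e's inequality, $|a_r|+|p_r|+\xi(r)\leq Ce(r)$.

\emph{Step 1: a Caccioppoli inequality.} Let $n\geq1$, $R\geq6nh$ and $t=R/(6n)$. For $R/2\leq r\leq R-3t$, Lemma \ref{lem:hole} applies to the radii $r$ and $r+3t$, with $\chi=1$ on $B_{r+t}$ and $\chi=0$ outside $B_{r+2t}$. Adding $C_0\norm{DZ}{L^2(B_r)}^2$ to both sides of \eqref{eq:hole}, we obtain
\[
\norm{DZ}{L^2(B_r)}^2\leq\frac{C_0}{1+C_0}\norm{DZ}{L^2(B_{r+3t})}^2+t^{-2}\norm{Z-\zeta}{L^2(B_R)}^2+g(R)^2.
\]
We iterate this $n$ times with $\zeta=a_R+U(x)$, and take $n$ large. It follows that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:cacc}
|DE|_{R/2}\leq\eps|DE|_R+C_\eps\big(R^{-1}|E-a_R|_R+R^\sigma e(R)+1\big)\quad\text{for }C_\eps h\leq R\leq1/4.
\end{equation}

\emph{Step 2: harmonic approximation.} Let $8h\leq R\leq1/4$ and let $P$ be harmonic in $B_R$, with $P=E$ on $\partial B_R$. We claim that
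\begin{equation}\label{eq:harm}
|E-P|_R\leq CR\big((h/R)^{1/2}+R^\sigma\big)e(R).
\end{equation}
Set $G=E-P$ and $\gamma=\norm{G}{L^2(B_R)}$, and let $\Phi\in H^1_0(B_R)^2$ solve $-\Delta\Phi=G$. Then
\[
\norm{D^2\Phi}{L^2(B_R)}+R^{-1}\norm{D\Phi}{L^2(B_R)}\leq C\gamma,\qquad \gamma^2=\int_{B_R}DE\cdot D\Phi\,dx.
\]
On the strip $\Sigma=B_R\setminus B_{R-4h}$, Poincar\'e's inequality and the trace inequality on spheres give
\[
h^{-1}\norm{\Phi}{L^2(\Sigma)}\leq C\norm{D\Phi}{L^2(\Sigma)}\leq C(hR)^{1/2}\gamma.
\]
Choose a smooth cutoff $\chi$ equal to $1$ on $B_{R-4h}$ and to $0$ outside $B_{R-3h}$, with $|D^j\chi|\leq Ch^{-j}$ for $j=0,1,2$. Then $\Phi_h=\Pi_h(\chi\Phi)$ belongs to $X_h\cap H^1_0(B_R)^2$, and \eqref{eq:SZ} yields
\[
\norm{D(\Phi-\Phi_h)}{L^2(B_R)}\leq\norm{D(\Phi-\chi\Phi)}{L^2(B_R)}+Ch\norm{D^2(\chi\Phi)}{L^2(B_R)}\leq C(hR)^{1/2}\gamma.
\]
In particular $\norm{D\Phi_h}{L^2}\leq CR\gamma$. Applying \eqref{eq:AH} to $\Phi_h$, we find $\gamma^2\leq C((hR)^{1/2}+R^{1+\sigma})\norm{E}{H^1(B_R)}\gamma$, which is \eqref{eq:harm}.

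\emph{Step 3: iteration.} We apply Taylor's formula and interior estimates to the harmonic function $P-a_R-p_R(\cdot-x)$. For $0<\theta\leq1/2$, this gives
\[
\xi(\theta R)\leq C_d\,\theta\,\xi(R)+C_d\,\theta^{-1-d/2}R^{-1}|E-P|_R,
\]
where $C_d$ depends only on $d$. Fix $\theta$ such that $C_d\theta\leq1/2$, and take $\eps=\frac12(2\theta)^{d/2}$ in \eqref{eq:cacc}.

Let $r_0\leq1/4$ and $L\geq\max\{8,C_\eps\}$, to be chosen, and assume that $Lh\leq r_0$. Set $r_j=\theta^jr_0$, let $J$ be the largest index such that $r_J\geq Lh$, and define
\[
e^*=\max_{0\leq j\leq J}e(r_j),\qquad\varpi=r_0^\sigma+L^{-1/2}.
\]
Until $r_0$ and $L$ are fixed, the constants do not depend on them. By \eqref{eq:harm}, we have $\xi(r_{j+1})\leq\frac12\xi(r_j)+C((h/r_j)^{1/2}+r_j^\sigma)e^*$. Summing the geometric series, we get
\[
\sum_{j=0}^J\xi(r_j)\leq C\big(e(r_0)+\varpi e^*\big).
\]
Comparing two consecutive affine approximations on $B_{r_{j+1}}$ gives $|a_{r_{j+1}}-a_{r_j}|+|p_{r_{j+1}}-p_{r_j}|\leq C\xi(r_j)$. Therefore, for $j\leq J$,
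\[
|E|_{r_j}+r_j^{-1}|E-a_{r_j}|_{r_j}\leq C\big(|a_{r_j}|+|p_{r_j}|+\xi(r_j)\big)\leq C\big(e(r_0)+\varpi e^*\big).
\]
Since $|DE|_{\theta R}\leq(2\theta)^{-d/2}|DE|_{R/2}$, we deduce from \eqref{eq:cacc} that
\[
e^*\leq\tfrac12e^*+C\big(e(r_0)+1+\varpi e^*\big).
\]
We now fix $r_0$ and $L$ such that $C\varpi\leq1/4$. Then $e^*\leq C$, because $\norm{E}{H^1}\leq1$. Every $r\in[h,r_0]$ satisfies $cr_j\leq r\leq r_j$ for some $j\leq J$, and the case $r\geq r_0$ is trivial.
\end{proof}

\subsection{Balls smaller than the mesh size}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Set $N(r)=\norm{Z}{H^1(B_r(x))}$. We first show that
\begin{equation}\label{eq:small}
N(r)\leq Ch^{d/2}(r/h)^\nu\quad\text{whenever }x\in K\text{ and }h_K\leq r\leq2h.
\end{equation}
For $d=1$ this follows from Lemma \ref{lem:large}, so let $d\geq2$. Set $L=(2+\Lambda)^2$ and assume that $r\geq h_K$ and $Lr\leq h$. By \eqref{eq:Lambda}, Lemma \ref{lem:hole} applies with $R=Lr$ and $t=r$, for a cutoff equal to $1$ on $B_{(1+\Lambda)r}$ and to $0$ outside $B_{(2+\Lambda)r}$. We take for $\zeta$ the mean of $Z$ on $A$, use Poincar\'e's inequality on this connected annulus, and fill the hole as before. We obtain
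\[
\norm{DZ}{L^2(B_r)}^2\leq\vartheta\norm{DZ}{L^2(B_{Lr})}^2+g(Lr)^2,
\]
where $\vartheta\in[1/2,1)$ depends only on $d$, $k$ and the shape-regularity constant. Poincar\'e's inequality on $B_{Lr}$ also gives
\[
\norm{Z}{L^2(B_r)}^2\leq2L^{-d}\norm{Z}{L^2(B_{Lr})}^2+Cr^2\norm{DZ}{L^2(B_{Lr})}^2.
\]
Since $2L^{-d}\leq\vartheta$, it follows that $N(r)^2\leq(\vartheta+Ch^{2\sigma})N(Lr)^2+Cr^d$. Fix $\nu\in(0,1/2]$ such that $L^{-2\nu}>\vartheta$. This choice does not depend on $\sigma$ or $M$. For $h$ small, we then have
\[
r^{-2\nu}N(r)^2\leq(Lr)^{-2\nu}N(Lr)^2+Cr^{d-2\nu}.
\]
We iterate until the radius exceeds $h/L$, and then use Lemma \ref{lem:large}. This proves \eqref{eq:small}.

It remains to prove \eqref{eq:local} for $r<h$, and we may replace $E$ by $Z$. Suppose first that $B_r(x)$ contains a point $y$ of an element $K$ with $h_K\leq r$. Then $r\geq\hmin$ and $B_r(x)\subset B_{2r}(y)$, so that \eqref{eq:small} at $y$ gives the result. Otherwise, every element $K$ meeting $B_r(x)$ satisfies $h_K\geq\max\{r,\hmin\}$. By the inverse inequality and \eqref{eq:small} with radius $h_K$,
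\[
\norm{Z}{W^{1,\infty}(K)}\leq Ch_K^{-d/2}\norm{Z}{H^1(K)}\leq C(h/h_K)^{d/2-\nu},
\]
and \eqref{eq:local} follows by integration over $B_r(x)$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Finite element approximation of stable solutions}

We allow a stronger grading when the solution is smoother and the degree is higher.
\begin{enumerate}[label={\bf(H)}]
\item There are $\ell\in\{1,\dots,k\}$ and $C_*>0$ such that $U\in W^{\ell+1,\infty}(\TT^d)^2$ and $h^{d+2\ell}\leq C_*\hmin^{d-2}$ for all meshes of the family.
\end{enumerate}
For $\ell=1$ the regularity is automatic and (H) is just \eqref{eq:grading}. The condition on the meshes always holds if $d\leq2$ or if the family is quasi-uniform.

\begin{thm}[Optimal convergence of finite element approximations]\label{thm:main}
Let $d,k\geq1$, let $U=(u,m)$ be a stable solution to \eqref{eq:mfg}, and let $(\cT_h)$ be a shape-regular family satisfying {\rm(H)}. There are $h_0,\eps_0,\omega,C>0$ such that, for $h\leq h_0$, the discrete system \eqref{eq:discrete} has exactly one solution $U_h=(u_h,m_h)$ with
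\begin{equation}\label{eq:nbhd}
\norm{u_h-u}{L^\infty}+\norm{m_h-m}{L^1}\leq\eps_0.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\norm{U-U_h}{L^\infty}\leq Ch^\omega$ and $m_h>0$.
\item $\norm{U-U_h}{H^1}\leq C\inf_{\Phi\in X_h}\norm{U-\Phi}{H^1}\leq Ch^\ell$ and $\norm{U-U_h}{L^2}\leq Ch\norm{U-U_h}{H^1}$.
\item If the family is quasi-uniform, then
\[
\norm{U-U_h}{W^{1,\infty}}\leq C\inf_{\Phi\in X_h}\norm{U-\Phi}{W^{1,\infty}}\leq Ch^\ell,\qquad\norm{U-U_h}{L^q}\leq C_qh^{\ell+1}\quad\text{for }q<\infty.
\]
\item The differential $\cB_h$ of $\cN$ at $U_h$ satisfies \eqref{eq:infsup}, with a constant independent of $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu$ be given by Proposition \ref{prop:local}. We choose $\sigma=1/2$ if $d=1$ and $\sigma=\nu/d$ if $d\geq2$.

\emph{Step 1: existence.} Let $\norm{\tilde E}{Y}\leq\eps_1$ and $E=\Gamma_h(\tilde E)-U$. By Proposition \ref{prop:frozen}, estimate \eqref{eq:local} holds with
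\begin{equation}\label{eq:eta}
\eta\leq C\inf_{\Phi\in X_h}\norm{U-\Phi}{W^{1,\infty}}\leq Ch^\ell.
\end{equation}
We claim that
\begin{equation}\label{eq:Ysmall}
\norm{E}{Y}\leq Ch^\omega\quad\text{for some }\omega>0.
\end{equation}
Radii $r\geq h$ contribute at most $Ch^\ell$ to this norm. A radius $r<h$ contributes at most
\[
Ch^{\ell+d/2-\nu}\max\{r,\hmin\}^{1-\sigma-d/2+\nu}.
\]
If $d\leq2$, the last exponent is nonnegative and the claim follows. If $d\geq3$, it is negative, and (H) gives $\hmin\geq ch^\beta$ with $\beta=\frac{d+2\ell}{d-2}$. Since $\beta(d/2-1)=\ell+d/2$, the contribution is at most $Ch^{\beta(\nu-\sigma)-\nu}$. This exponent is positive, because $\sigma=\nu/d$ and $\beta>\frac d{d-1}$. The claim is proved.

For $h$ small, the set $\{Z\in X_h:\norm{Z-U}{Y}\leq\eps_1\}$ contains $I_hU$. It is convex and compact, and by \eqref{eq:Ysmall} it is invariant under the continuous mapping $Z\mapsto\Gamma_h(Z-U)$. Brouwer's theorem provides a fixed point $U_h$, which solves \eqref{eq:discrete} by \eqref{eq:expansion}.

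From now on $E=U_h-U$. Lemma \ref{lem:morrey}, \eqref{eq:Ysmall} and the positivity of $m$ give (i). The first estimate in (ii) is \eqref{eq:cea}. The first estimate in (iii) follows from \eqref{eq:local} and \eqref{eq:eta} by letting $r\to0$. Finally, for $E'=(v',\rho')$,
\[
(\cB_h-\cB)(E',\Phi)=\int\big(Dv\cdot Dv'-(f'(m_h)-f'(m))\rho'\big)\phi+(\rho Dv'+\rho'Dv)\cdot D\psi\ dx.
\]
By Lemma \ref{lem:morrey} this is at most $C\norm{E}{Y}\norm{E'}{H^1}\norm{\Phi}{H^1}$ in absolute value, which proves (iv).

\emph{Step 2: estimates by duality.} Write $\cR(\Phi)=\cR[E](E,\Phi)$ and $e=|E|+|DE|$. We have
\begin{equation}\label{eq:Rtwo}
|\cR(\Phi)|\leq C\norm{E}{H^1}\norm{\Phi}{H^1},\qquad|\cR(\Phi)|\leq C\int e^2(|\Phi|+|D\Phi|)\,dx.
\end{equation}
Given $G$, let $\Phi$ be as in Theorem \ref{thm:isom}(ii). By \eqref{eq:frozen},
\begin{equation}\label{eq:dual}
\int E\cdot G\,dx=\cB(E,\Phi-\Pi_h\Phi)-\cR(\Pi_h\Phi).
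\end{equation}
Let $q\geq2$ and let $p$ be its conjugate exponent. The right-hand side of \eqref{eq:dual} is at most $C_q(h\norm{E}{W^{1,\infty}}+\norm{E}{W^{1,\infty}}^2)\norm{G}{L^p}$. This completes the proof of (iii).

For (ii), we take $G=E$ and $p=2$. Let $\Phi^h(x)$ be the mean of $\Phi$ on $B_h(x)$, so that
\[
\norm{\Phi-\Pi_h\Phi}{H^1}+\norm{\Phi-\Phi^h}{H^1}\leq Ch\norm{E}{L^2}.
\]
By \eqref{eq:local}, the mean of $e^2$ on any ball of radius $h$ is at most $Ch^2$. Jensen's inequality and Fubini's theorem then give
\[
\int e^2\big(|\Phi^h|^2+|D\Phi^h|^2\big)\,dx\leq Ch^2\norm{\Phi}{H^1}^2.
\]
We apply the first bound in \eqref{eq:Rtwo} to $\Pi_h\Phi-\Phi^h$, and the second one, with the Cauchy-Schwarz inequality, to $\Phi^h$. Then \eqref{eq:dual} yields $\norm{E}{L^2}^2\leq Ch\norm{E}{H^1}\norm{E}{L^2}$.

\emph{Step 3: uniqueness.} Let $\eps_0\leq1/2$, to be chosen, and let $h$ be so small that $U_h$ satisfies \eqref{eq:nbhd}. Let $U_h+E'$, with $E'=(v',\rho')$, be another solution satisfying \eqref{eq:nbhd}. Then $\norm{v'}{L^\infty}+\norm{\rho'}{L^1}\leq2\eps_0$. We claim that, for $\eps_0$ small,
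\begin{equation}\label{eq:discmult}
\norm{\phi Dv'}{L^2}\leq C\eps_0^{1/2}\norm{\phi}{H^1}\quad\text{for every }\phi\in V_h.
\end{equation}
Subtracting the two discrete Hamilton-Jacobi equations gives
\begin{equation}\label{eq:diffHJ}
\Big|\int Dv'\cdot D\chi\,dx\Big|\leq C\int\big(1+|Du_h|^2+|Dv'|^2\big)|\chi|\,dx\quad\text{for every }\chi\in V_h.
\end{equation}
Set $\phi_K=\max_K|\phi|$ and $S^2=\sum_K\phi_K^2\norm{Dv'}{L^2(K)}^2$, and take $\chi=I_h(v'\phi^2)$. On $K$ we have $|\chi|\leq C\eps_0\phi_K^2$ and $\chi-\phi_K^2v'=I_h(v'(\phi^2-\phi_K^2))$. Since $|\phi^2-\phi_K^2|\leq2\phi_Kh_K\norm{D\phi}{L^\infty(K)}$, inverse inequalities give
\[
\norm{D\chi-\phi_K^2Dv'}{L^2(K)}\leq C\eps_0\phi_K\norm{D\phi}{L^2(K)}.
\]
Hence \eqref{eq:diffHJ} implies
\[
S^2\leq C\eps_0S\norm{D\phi}{L^2}+C\eps_0S^2+C\eps_0\sum_K\phi_K^2\int_K(1+|Du_h|^2)\,dx.
\]
For polynomials $\phi$ and $w$ of degree at most $k$, we have $\phi_K\norm{w}{L^2(K)}\leq C\norm{\phi w}{L^2(K)}$, by compactness on a reference simplex. The last sum is therefore at most $C\int\phi^2(1+|Du_h|^2)\,dx$. This is at most $C\norm{\phi}{H^1}^2$ by \eqref{eq:mult}, since $u_h$ is bounded in $Y$. Thus $S^2\leq C\eps_0\norm{\phi}{H^1}^2$, and \eqref{eq:discmult} follows.

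Expanding $\cN$ around $U_h$, we have, for $\Phi\in X_h$,
\[
\cB_h(E',\Phi)=-\int\Big(\frac12|Dv'|^2-c'\rho'\Big)\phi+\rho'Dv'\cdot D\psi\ dx,\qquad|c'|\leq C\min\{1,|\rho'|\}.
\]
In particular $\norm{c'}{L^d}\leq C\eps_0^{1/d}$. By \eqref{eq:discmult}, applied to $\phi$ and to $\rho'$, and by the embedding $H^1\hookrightarrow L^{2d/(d-1)}$, the right-hand side is at most $C(\eps_0^{1/2}+\eps_0^{1/d})\norm{E'}{H^1}\norm{\Phi}{H^1}$. For $\eps_0$ small, (iv) forces $E'=0$.
\end{proof}

\begin{rem}
Since $m_h\to m$ uniformly, it is enough for $f$ to be of class $C^{1,1}$ near the range of $m$, provided that uniqueness is understood in an $L^\infty\times L^\infty$ neighborhood. Indeed, one may modify $f$ elsewhere. This covers logarithmic and power couplings, of either sign, around any stable classical solution.
\end{rem}

\subsection{Optimality of the mesh condition}

We now take $k=1$. The following proposition is proved in Appendix \ref{sec:mesh}.

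\begin{prop}\label{prop:mesh}
Let $d\geq3$ and $0<\mu<d/2-1$. There are a simplex $\Delta_0\subset\RR^d$, constants $\delta\in(0,1)$ and $c,C>0$, and, for every $N\geq1$, a conforming triangulation $\cS_N$ of $\Delta_0$ and a continuous function $W_N$, piecewise affine on $\cS_N$, with the following properties.
\begin{enumerate}
\item The elements of all the $\cS_N$ are similar to finitely many simplices. Those of $\cS_N$ have diameter at least $c\delta^N$. The only vertices on $\partial\Delta_0$ are those of $\Delta_0$.
\item $W_N\geq0$, $W_N=0$ on $\partial\Delta_0$, $\int_{\Delta_0}W_N\,dx\geq c$ and $\norm{W_N}{L^2(\Delta_0)}\leq C$.
\item For every continuous function $v$ that is piecewise affine on $\cS_N$,
\[
\Big(\int_{\Delta_0}Dv\cdot DW_N\,dx\Big)^2\leq C\delta^{\mu N}\int_{\Delta_0}|Dv|^2W_N\,dx.
\]
\end{enumerate}
\end{prop}

\begin{thm}[Nonexistence beyond the critical grading]\label{thm:sharp}
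Let $d\geq3$, $k=1$ and $\beta>\frac{d+2}{d-2}$. There is a shape-regular sequence of periodic triangulations, with $h\to0$ and $\hmin\geq ch^\beta$, that has the following property. For all data $\lambda$, $f$, $m_0$, and every classical solution $(u,m)$ to \eqref{eq:mfg} with $u$ nonconstant, there are $\eps_0,h_0>0$ such that, for $h\leq h_0$, system \eqref{eq:discrete} has no solution satisfying
\[
\norm{u_h-u}{L^1}+\norm{m_h-m}{L^1}\leq\eps_0.
\]
\end{thm}

\begin{proof}
Since $\beta-1>4/(d-2)$, we can choose $\mu<d/2-1$ such that $\mu(\beta-1)>2$. We apply Proposition \ref{prop:mesh} with this $\mu$.

\emph{Step 1: the meshes.} Let $T$ be one simplex of the standard (Kuhn) triangulation of $[0,1]^d$, which extends periodically. After a similarity, we may assume that $\Delta_0$ lies in the interior of $T$. Lift the vertices of $\Delta_0$ to height $0$ and those of $T$ to generic positive heights in $\RR^{d+1}$, and project the lower faces of their convex hull. This gives a triangulation of $T$ that has $\Delta_0$ as an element and does not subdivide $\partial T$; see \cite{DLRS}. We replace $\Delta_0$ by $\cS_N$, extend the resulting triangulation of the cube periodically, and scale it by $\epsilon=2^{-n}$. We take $N$ to be the least positive integer with $\delta^N\leq\epsilon^{\beta-1}$. These meshes are conforming and shape-regular, with $h=\sqrt d\,\epsilon$ and $\hmin\geq c\epsilon\delta^N\geq ch^\beta$.

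\emph{Step 2: strong convergence.} If the conclusion fails, then along a sequence $h\to0$ there are discrete solutions converging to $(u,m)$ in $L^1\times L^1$. Since $f$ is bounded and Lipschitz continuous, $f(m_h)\to f(m)$ in $L^2$. The test function $\Phi=(1,0)$ gives
\[
\frac12\int|Du_h|^2\,dx=\int f(m_h)-\lambda u_h\,dx\ \longrightarrow\ \int f(m)-\lambda u\,dx=\frac12\int|Du|^2\,dx.
\]
Hence $u_h\to u$ strongly in $H^1$.

\emph{Step 3: the contradiction.} Since $u$ is periodic and nonconstant, there is a dyadic cube $Q$ on which $\Delta u\geq c>0$. Extend $W_N$ by zero to $[0,1]^d$, and then periodically. Define $\cW_h(x)=W_N(x/\epsilon)$ on $Q$ and $\cW_h=0$ elsewhere in $\TT^d$. For $h$ small, $\cW_h\in V_h$ is nonnegative and bounded in $L^2$, and
\begin{equation}\label{eq:positive}
\int\Delta u\,\cW_h\,dx\geq c.
\end{equation}
We rescale Proposition \ref{prop:mesh}(iii) on each of the at most $\epsilon^{-d}$ cubes of side $\epsilon$ in $Q$, and sum with the Cauchy-Schwarz inequality. This gives
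\[
\Big|\int Du_h\cdot D\cW_h\,dx\Big|\leq\eta_h\Big(\int|Du_h|^2\cW_h\,dx\Big)^{1/2},\qquad\eta_h^2=C\epsilon^{-2}\delta^{\mu N}\leq C\epsilon^{\mu(\beta-1)-2}\to0.
\]
Testing \eqref{eq:discrete} with $(\cW_h,0)$ and using Young's inequality, we obtain
\[
\int\Big(\frac{1-\eta_h}2|Du_h|^2+\lambda u_h-f(m_h)\Big)\cW_h\,dx\leq\frac{\eta_h}2.
\]
We now use $|Du_h|^2\geq|Du|^2+2Du\cdot(Du_h-Du)$, the sign and the $L^2$ bound of $\cW_h$, and Step 2. It follows that
\[
\int\Delta u\,\cW_h\,dx=\int\Big(\frac12|Du|^2+\lambda u-f(m)\Big)\cW_h\,dx\leq o(1),
\]
which contradicts \eqref{eq:positive}.
\end{proof}

\begin{rem}
Let $f=\arctan$ and let $m_0$ be smooth and nonconstant. By Proposition \ref{prop:known}, the solution is unique and stable. If $u$ were constant, then $f(m)$, $m$ and $m_0$ would be constant too. Hence Theorem \ref{thm:sharp} applies, and the unique solution is not a limit of discrete solutions.
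\end{rem}

\begin{rem}
The shape-regularity constant in Theorem \ref{thm:sharp} depends on $\beta$. Sharpness is proved only for $k=1$, the element used in \cite{BLS}. We do not claim that the exponent in (H) is optimal when $k\geq2$.
\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:mesh}}\label{sec:mesh}

We fix $\bar\gamma=\min\{d-2-\mu,\,d/2\}$ and notice that $\bar\gamma>d/2-1$. The meshes are obtained from a self-similar sequence of nested simplices, by performing one flip at each level.

\subsection{Choice of the parameters}

Let $\delta\in(0,1)$ and let $P(w)=\sum_{l=0}^dp_lw^l$ be a real polynomial with $p_0=1$ and $p_l=p_{d-l}$. Set $Q(z)=\delta^dP(z/\delta)$ and $\tau_l=\delta^{d-l}(p_l-\delta p_{l-1})$, where $p_{-1}=0$. Then
\begin{equation}\label{eq:tau}
(z-1)Q(z)=z^{d+1}-\sum_{l=0}^d\tau_lz^l,\qquad\sum_{l=0}^d\tau_l=1.
\end{equation}
We call $(\delta,P)$ \emph{admissible} if $P$ has $d$ distinct roots on the unit circle and all the $\tau_l$ are positive. This is an open condition: the roots of $P$ are invariant under $w\mapsto1/\bar w$, so a simple root cannot leave the circle. We set $\kappa_l=\tau_{l-1}/\tau_l$ for $1\leq l\leq d$.

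\begin{lem}\label{lem:param}
There are $j\in\{2,\dots,d\}$, $i\in\{1,\dots,d\}\setminus\{j\}$, and a sequence of admissible pairs converging to an admissible pair, such that $\kappa_j<\kappa_l$ for all $l\neq j$ along the sequence, while at the limit
\begin{equation}\label{eq:tie}
\delta^{1-d/2}<\kappa_i=\kappa_j<\delta^{-\bar\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Let first $d=3$. Take $P(w)=w^3+tw^2+tw+1=(w+1)(w^2+(t-1)w+1)$, with
\[
\delta=\frac{\kappa^2+\kappa}{\kappa^2+\kappa+1},\qquad t=\frac{(\kappa+1)^2}{\kappa^2+\kappa+1}\in(1,4/3],\qquad1\leq\kappa\leq\frac54.
\]
A direct computation gives
\[
(\tau_0,\tau_1,\tau_2,\tau_3)=\Big(\delta^3,\ \frac{\delta^3}\kappa,\ \frac{\delta^3}{\kappa^2},\ \frac{1+\kappa-\kappa^3}{(\kappa^2+\kappa+1)^2}\Big).
\]
Thus the pair is admissible and $\kappa_1=\kappa_2=\kappa$. Moreover $\kappa_3>5/4$, because $\tau_3\leq1/9$ and $\tau_2\geq(2/3)^3(4/5)^2$. The quantity $\log\kappa/\log(1/\delta)$ vanishes at $\kappa=1$ and exceeds $1/2$ at $\kappa=5/4$, where $\delta=45/61$. So \eqref{eq:tie} holds for some $\kappa$, with $i=1$ and $j=2$. We obtain the sequence by decreasing $t$ slightly with $\delta$ fixed. Indeed, this increases $\kappa_1=\delta/(t-\delta)$ and decreases $\kappa_2=\frac{\delta(t-\delta)}{t(1-\delta)}$.

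Let now $d\geq4$, and fix $d/2-1<\gamma'<\gamma''<\bar\gamma$. For $\theta\in[0,1]$, set
\[
g_1=g_{d-1}=(1-\theta)\gamma'+\theta\gamma'',\qquad g_l=\theta\gamma'+(1-\theta)\gamma''\quad\text{for }2\leq l\leq d-2.
\]
Let $(\pi_l)$ solve $2\pi_l-\pi_{l-1}-\pi_{l+1}=1+g_l$ for $1\leq l\leq d-1$, with $\pi_0=\pi_d=0$. By symmetry $\pi_l=\pi_{d-l}$. Take $\delta=1-\eps$ and $p_l=1+\eps^2\pi_l$. For $l\geq1$, we have
\[
\tau_l=\delta^{d-l}\eps\big(1+\eps(\pi_l-\pi_{l-1})+O(\eps^2)\big).
\]
Since $1+w+\dots+w^d$ has simple roots on the unit circle, the pair is admissible for $\eps$ small. Moreover, uniformly in $\theta$, as $\eps\to0$,
\[
\kappa_1\to+\infty,\qquad\kappa_{l+1}=1+\eps g_l+O(\eps^2)\quad\text{for }1\leq l\leq d-1.
\]
For a fixed small $\eps$, the numbers $\kappa_2,\dots,\kappa_d$ therefore lie in $(\delta^{1-d/2},\delta^{-\bar\gamma})$, and $\kappa_1$ is larger than all of them. The difference $\min\{\kappa_2,\kappa_d\}-\min_{3\leq l\leq d-1}\kappa_l$ is negative at $\theta=0$ and positive at $\theta=1$. For some $\theta$, the minimum of the $\kappa_l$ is thus attained at least twice. This is our limit pair.

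The $\kappa_l$ are pairwise distinct rational functions of $(\delta,P)$, because $\kappa_l/\delta\to l/(d-l+1)$ when $P(w)=(1+w)^d$ and $\delta\to0$. Hence the limit pair can be approached by admissible pairs for which the $\kappa_l$ are all different. Along a subsequence, the smallest of them has a fixed index $j\geq2$.
\end{proof}

Below, $(\delta,P)$ is a term of this sequence, $\kappa=\kappa_j$ and $s=\delta^{d-2}$. We write $o(1)$ for quantities that tend to zero along the sequence, uniformly in the indices $n$ and $N$.

\subsection{The triangulations}

For $n\geq0$, let $x_n=(z^n)_z$, where $z$ ranges over the roots of $Q$ with nonnegative imaginary part. Each nonreal root contributes a complex coordinate and each real root a real one, so that $x_n\in\RR^d$. We have $x_{n+1}=Sx_n$, where $S/\delta$ is orthogonal. A real linear combination $\sum a_nx_n$ vanishes if and only if $Q$ divides $\sum a_nz^n$. As $Q(1)\neq0$, the convex hull $\Delta_n$ of $x_n,\dots,x_{n+d}$ is a nondegenerate simplex. By \eqref{eq:tau}, the point
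\[
x_{n+d+1}=\sum_{l=0}^d\tau_lx_{n+l}
\]
lies in its interior. This point splits $\Delta_n$ into the simplices $C_{n,l}$, $0\leq l\leq d$, where $C_{n,l}$ has the vertices $x_n,\dots,x_{n+d+1}$ except $x_{n+l}$. Notice that $C_{n,0}=\Delta_{n+1}$. Hence $\Delta_{N+1}$ and the $C_{n,l}$, for $0\leq n\leq N$ and $1\leq l\leq d$, form a conforming triangulation of $\Delta_0$.

For a function $v$ on the vertices, define
\[
A_n(v)=v(x_{n+d+1})-\sum_{l=0}^d\tau_lv(x_{n+l}),\qquad L_n(v)=A_{n+1}(v)-\kappa A_n(v).
\]
These functionals vanish on affine functions. Explicitly,
\begin{equation}\label{eq:Ln}
L_n(v)=v(x_{n+d+2})+\kappa\tau_0v(x_n)-\sum_{l=1}^{d+1}c_lv(x_{n+l}),
\end{equation}
where $c_l=\tau_{l-1}-\kappa\tau_l$ for $l\leq d$ and $c_{d+1}=\tau_d+\kappa$. By Lemma \ref{lem:param}, we have $c_j=0$, $c_l>0$ for $l\neq j$, and $c_i=o(1)$.

Let $0\leq n\leq N-1$. The elements $C_{n,j}$ and $C_{n+1,j-1}$ share the facet with vertices $x_{n+l}$, $1\leq l\leq d+1$, $l\neq j$. Their remaining vertices are $x_n$ and $x_{n+d+2}$. Applying \eqref{eq:Ln} to the coordinate functions, we see that the segment $[x_n,x_{n+d+2}]$ crosses this facet in its relative interior. The bipyramid $R_n=C_{n,j}\cup C_{n+1,j-1}$ can therefore be triangulated, without changing its boundary, by the $d$ simplices $E_{n,l}$, $1\leq l\leq d+1$, $l\neq j$, where $E_{n,l}$ is obtained from $C_{n,j}$ by replacing $x_{n+l}$ with $x_{n+d+2}$.

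No element belongs to two bipyramids. Performing all these flips gives a conforming triangulation $\cS_N$. Each element is the image under a power of $S$ of one of finitely many simplices, and property (i) follows.

Let $\chi_n$ be the piecewise affine function on $R_n$ that equals $1$ at $x_{n+d+2}$ and $0$ at the other vertices. Let $b_l$ be the barycentric coordinate of $C_{0,j}$ associated with $x_l$. By \eqref{eq:Ln}, we have $b_l(x_{d+2})=c_l$ for $l\geq1$, $l\neq j$. Hence $|E_{0,l}|=c_l|C_{0,j}|$ and $\chi_0=b_l/c_l$ on $E_{0,l}$. Consequently
\begin{equation}\label{eq:Theta}
\int_{R_n}|D\chi_n|^2\,dx=s^n\Theta,\qquad\Theta=|C_{0,j}|\sum_{l\geq1,\ l\neq j}\frac{|Db_l|^2}{c_l}\ \longrightarrow\ +\infty
\end{equation}
along the sequence of parameters. Here we use that $C_{0,j}$ converges to a nondegenerate simplex.

Let $v$ be continuous and piecewise affine on $\cS_N$. On $R_n$, it is the sum of $L_n(v)\chi_n$ and of the affine function that interpolates $v$ at the vertices of $C_{n,j}$. We denote by $\bar Dv$ the vector field equal to the gradient of this affine function on each $R_n$, and to $Dv$ elsewhere. Thus
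\begin{equation}\label{eq:split}
Dv=\bar Dv+\sum_{n=0}^{N-1}L_n(v)\mathbf 1_{R_n}D\chi_n.
\end{equation}

\subsection{The test functions}

For $0\leq n\leq N$, let $\lambda_n$ be the barycentric coordinate of $\Delta_{n+1}$ associated with $x_{n+d+1}$. Let $\Psi_n$ be the continuous piecewise affine function on $\cS_N$ such that
\[
\Psi_n(x_l)=0\quad\text{for }l\leq n,\qquad\Psi_n(x_l)=\lambda_n(x_l)\quad\text{for }l\geq n+1.
\]
Since the simplices $\Delta_l$ are nested, $0\leq\Psi_n\leq1$. Moreover $\Psi_n(x_l)=0$ for $l\leq n+d$, so that $\Psi_n=0$ on $\partial\Delta_0$. We have $A_n(\Psi_n)=1$ and $A_l(\Psi_n)=0$ for $l\neq n$. It follows that every continuous piecewise affine $v$ is the sum of an affine function and of $\sum_{n=0}^NA_n(v)\Psi_n$.

Write $a(v,w)=\int_{\Delta_0}Dv\cdot Dw\,dx$. The indices of two vertices of an element differ by at most $d+2$. Hence $\Psi_{n'}$ is supported in elements whose vertices all have index at least $n'-1$. If $n'\geq n+2$, then $\Psi_n=\lambda_n$ on these elements, and so
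\begin{equation}\label{eq:tri}
a(\Psi_n,\Psi_{n'})=D\lambda_n\cdot\int_{\Delta_0}D\Psi_{n'}\,dx=0.
\end{equation}

The affine interpolant of $\Psi_n$ on $C_{n',l}$ is zero if $n'<n$, is a barycentric coordinate if $n'=n$, and is $\lambda_n$ if $n'>n$. Therefore $|\bar D\Psi_n|\leq C\delta^{-n}\mathbf 1_{\Delta_n}$ and $\norm{\bar D\Psi_n}{L^2(\Delta_0)}^2\leq Cs^n$, uniformly along the sequence of parameters. Also $L_{n-1}(\Psi_n)=1$, $L_n(\Psi_n)=-\kappa$, and the other $L_l(\Psi_n)$ vanish. By \eqref{eq:Theta}, \eqref{eq:split} and the Cauchy-Schwarz inequality,
\begin{align*}
a(\Psi_0,\Psi_0)&=\Theta\big(\kappa^2+o(1)\big),\\
a(\Psi_n,\Psi_n)&=\Theta s^n\big(\kappa^2+s^{-1}+o(1)\big)&&\text{for }1\leq n\leq N-1,\\
a(\Psi_n,\Psi_{n+1})&=-\Theta s^n\big(\kappa+o(1)\big)&&\text{for }0\leq n\leq N-1.
\end{align*}

We define $W_N=\sum_{n=0}^Nw_n\Psi_n$ by the conditions $w_0=1$ and $a(W_N,\Psi_n)=0$ for $0\leq n\leq N-1$. In view of \eqref{eq:tri}, they read
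\[
\frac{w_1}{w_0}=\kappa+o(1),\qquad\frac{w_{n+1}}{w_n}=\kappa+\frac1{s\kappa}+o(1)-\frac{1+o(1)}s\,\frac{w_{n-1}}{w_n}\quad\text{for }1\leq n\leq N-1.
\]
For the limit pair, the mapping $t\mapsto\kappa+\frac1{s\kappa}-\frac1{st}$ has the fixed point $\kappa$. Its derivative there is $1/(s\kappa^2)$, which is less than $1$ by \eqref{eq:tie}. It therefore maps a small closed interval $I\subset(1,\delta^{-\bar\gamma})$, centered at this point, into the interior of $I$. We now fix, once and for all, a pair far enough in the sequence. By induction on $n$,
\begin{equation}\label{eq:ratio}
1<\frac{w_{n+1}}{w_n}\leq\max I<\delta^{-\bar\gamma}\quad\text{for all }0\leq n<N.
\end{equation}
From now on, constants may depend on this pair, but not on $N$.

By \eqref{eq:ratio}, we have $W_N\geq\Psi_0\geq0$. The simplex $C_{0,j-1}$ is an element of $\cS_N$ with vertex $x_{d+1}$, so that $\int_{\Delta_0}W_N\,dx\geq|C_{0,j-1}|/(d+1)$. Since $\Psi_n$ is supported in $\Delta_{n-1}$ for $n\geq1$, and $\bar\gamma\leq d/2$, we also have
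\[
\norm{W_N}{L^2(\Delta_0)}\leq C\sum_{n\geq0}(\delta^{d/2}\max I)^n\leq C.
\]
This proves (ii).

Finally, let $v$ be continuous and piecewise affine on $\cS_N$. Since $W_N$ vanishes on $\partial\Delta_0$, it is orthogonal for $a$ to affine functions. Hence $a(W_N,v)=A_N(v)\,a(W_N,\Psi_N)$. By \eqref{eq:tri}, \eqref{eq:ratio} and $a(\Psi_n,\Psi_n)\leq Cs^n$, we get
\[
|a(W_N,v)|\leq Cs^Nw_N|A_N(v)|.
\]
The simplices $\Delta_{N+1}$ and $C_{N,j}$ are elements of $\cS_N$ that share the vertex $x_{N+d+1}$, and together they contain $x_N,\dots,x_{N+d}$. Thus $|A_N(v)|\leq C\delta^N|Dv|$ on at least one of them. On both, the mean of $W_N$ is at least $w_N/(d+1)$, and their volumes are at least $c\delta^{Nd}$. It follows that
\[
\int_{\Delta_0}|Dv|^2W_N\,dx\geq cs^Nw_NA_N(v)^2.
\]
Combining the last two displays, we obtain
\[
a(W_N,v)^2\leq Cs^Nw_N\int_{\Delta_0}|Dv|^2W_N\,dx.
\]
Since $s^Nw_N\leq\delta^{(d-2-\bar\gamma)N}\leq\delta^{\mu N}$, this proves (iii). \qed

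\end{document}
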